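\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Or}{\mathcal O}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title{An exact soliton expansion of the Riemann theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toda's formula writes a cnoidal wave exactly as a sum of $\sech^2$ solitons. For genus $g$, Kodama recently gave an approximate analogue near the soliton limit, with error $\Or(e^{-T_0/2})$, where $T_0$ is the smallest period. We prove an exact analogue, valid for every genus and every real Riemann theta function. The theta function is an absolutely convergent product of explicit ratios of finite Hirota-type functions, and for $g=1$ this is Jacobi's triple product. The leading factors give an alternating sum of $k$-solitons, $k\le g$, with error $\Or(e^{-T_0})$ on all of $\R^g$. The $L$-th truncation has error $\Or(e^{-LT_0})$, and these orders are sharp. As an application, quasi-periodic solutions of the KP and KdV equations near the soliton limit are shown to equal an alternating sum of exact Hirota solitons up to $\Or(e^{-T_0})$, uniformly in all space and time.
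\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The elliptic case shows what we are looking for. With $q=e^{-T}<1$, Jacobi's triple product reads
\begin{equation}\label{eq:Jacobi}
f(\varphi):=\sum_{m\in\Z}q^{\frac12m(m-1)}e^{m\varphi}
=(1+e^\varphi)\prod_{n\ge1}(1-q^n)(1+q^ne^{\varphi})(1+q^ne^{-\varphi}).
\end{equation}
Each nonconstant factor is the tau function of one soliton. Two logarithmic derivatives give Toda's formula \cite{T,W},
\begin{equation}\label{eq:Toda}
(\log f)''=\sum_{n\in\Z}h(\varphi-nT),\qquad h(s):=\tfrac14\sech^2\tfrac s2 .
\end{equation}
This identity holds for every $T>0$. A much weaker consequence is that, on the tile $|\varphi|\le T/2$, the single soliton $h(\varphi)$ is correct up to an error of order $e^{-T/2}$.

Kodama \cite{K26} extended the weaker statement to genus $g$. Quasi-periodicity tessellates $\R^g$. On each tile, the second logarithmic derivative $u$ of the theta function is approximated by a Hirota-type $g$-soliton, with stated error $\Or(e^{-T_0/2})$. Here $T_0=\min T_p$ is the smallest of the $g$ periods. The pieces have to be cut off at the tile boundaries, because for $g\ge2$ the sum of the uncut $g$-solitons diverges at every point (Remark \ref{rem:div}).

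Our purpose is to extend \eqref{eq:Jacobi} and \eqref{eq:Toda} themselves. We prove three results.
\begin{itemize}
\item[(a)] Every real Riemann theta function, near the soliton limit or not, is an absolutely convergent product of ratios of finite Hirota-type functions (Theorem \ref{thm:product}). For $g=1$ the product is \eqref{eq:Jacobi}, factor by factor.
\item[(b)] The leading part of the resulting series for $u$ is
\[
\sum(g\text{-solitons})-\sum((g-1)\text{-solitons})+\sum((g-2)\text{-solitons})-\cdots .
\]
It is smooth and exactly periodic, and its error is $\Or(e^{-T_0})$ on all of $\R^g$, the square of the error in \cite{K26}. The $L$-th truncation has error $\Or(e^{-LT_0})$, which is sharp for every $L$. We also bound the error when the phase shifts are comparable to the periods (Theorem \ref{thm:error} and Proposition \ref{prop:sharp}).
\item[(c)] For the KP equation, each term in (b) can be taken to be an exact soliton solution, while the error stays $\Or(e^{-T_0})$ for all $(x,y,t)\in\R^3$ (Theorem \ref{thm:KP}).
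\end{itemize}

There are several other links between theta functions and solitons. The degeneration of a theta function to a finite exponential sum is classical \cite{Mu}, and general tropical limits are treated in \cite{AFMS,I}. These limits describe the neighborhood of one interaction. The near-soliton regime of genus two KdV waves was studied by Boyd and Haupt \cite{Bo,HB}. Finite-gap KdV solutions are also limits of $N$-solitons as $N\to\infty$, uniformly on compact sets; see Nabelek \cite{N} and the work of Marchenko cited there. Finally, the boson--fermion correspondence gives higher genus Jacobi identities for Riemann surfaces in sewing or Schottky coordinates \cite{RS,TZ}. They involve infinite determinants or products over a Schottky group. Our factors are finite sums built from the period matrix alone, and that matrix need not come from a curve. We are not aware of earlier results of the form (a)--(c) for $g\ge2$.

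Two of our tools are borrowed. Inclusion--exclusion over boxes is the finite lattice method of de Neef and Enting \cite{dNE}, applied here to the lattice of summation indices. The rounding in Lemma \ref{lem:G}, and its relation to diagonal dominance, come from the directed discrete midpoint convexity of Tamura and Tsurumi \cite{TT}.

Section \ref{sec:boxes} defines the factors of the product. Section \ref{sec:product} proves (a) and (b). Section \ref{sec:KP} proves (c) and gives two examples. Section \ref{sec:disc} describes the limits of the results.

\section{The real theta function and the Hirota-type functions}\label{sec:boxes}

We use the variables of \cite{K26}. Let the period matrix $\Omega$ be purely imaginary, so that $Q:=-2\pi i\Omega$ is real, symmetric and positive definite. Write
\[
Q=\operatorname{diag}(T_1,\dots,T_g)-c,\qquad c_{pp}=0,\quad c_{pr}=\log C_{p,r},\qquad q_p=e^{-T_p},
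\]
and let $c_p$ be the $p$-th column of $c$. The half-shifted theta function is
\[
f(\varphi)=\sum_{m\in\Z^g}e^{\Phi_m(\varphi)},\qquad
\Phi_m(\varphi)=\sum_{p=1}^g\Big(m_p\varphi_p-\tfrac12m_p(m_p-1)T_p\Big)+\tfrac12m^Tcm ,
\]
for $\varphi\in\R^g$. We put $u=\D^2\log f$ with $\D=\sum_p\partial/\partial\varphi_p$. Quasi-periodicity follows from
\begin{equation}\label{eq:shift}
\Phi_{m+n}(\varphi)=\Phi_n(\varphi)+\Phi_m(\varphi-Qn).
\end{equation}
For $A\subset\{1,\dots,g\}$, the Hirota-type $|A|$-soliton function is
\[
H_A(\psi;C)=\sum_{S\subset A}\ \prod_{p<r\in S}C_{p,r}\ \exp\sum_{p\in S}\psi_p .
\]

\subsection{The tau function of a box}
An \emph{interval} is a set $I=[a,b]$ of consecutive integers, with length $|I|=b-a\ge0$. A \emph{box} is a product $B=I_1\times\dots\times I_g$, $I_p=[a_p,b_p]$. It is \emph{proper} if all $|I_p|\ge1$. Its size and position are measured by
\[
\ell(B)=\max_p|I_p|,\qquad N(B)=\max_p|a_p| .
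\]
By the $q$-binomial theorem,
\[
P_{[a,b]}(z;q):=q^{\frac12a(a-1)}z^a\prod_{j=a}^{b-1}(1+q^jz)=\sum_{m=a}^b\binom{b-a}{m-a}_{\!q}\,q^{\frac12m(m-1)}z^m .
\]
For $a<b$, the product form gives
\begin{equation}\label{eq:rec}
P_{[a,b]}=(1+q^{b-1}z)P_{[a,b-1]}=(1+q^{-a}z^{-1})P_{[a+1,b]} .
\end{equation}

As in \cite{K26}, we use the vertex operators $V_p^{\pm1}F(\varphi)=e^{\pm\varphi_p}F(\varphi\pm c_p)$. They commute, and $\prod_pV_p^{m_p}\cdot1=\exp(m\cdot\varphi+\frac12m^Tcm)$. Define
\begin{equation}\label{eq:tau}
\tau_B:=\prod_{p=1}^gP_{I_p}(V_p;q_p)\cdot1=\sum_{m\in B}\omega_B(m)e^{\Phi_m},\qquad
\omega_B(m)=\prod_{p=1}^g\binom{|I_p|}{m_p-a_p}_{\!q_p}.
\end{equation}
Up to the exponential factor $e^{\Phi_a}$, this is a finite sum of Hirota's form with $|I_p|$ parallel solitons in the $p$-th family. The interaction coefficient is $C_{p,r}$ between families and $1$ within a family.

We set $\omega_B=0$ outside $B$. Then $\omega_{B'}\le\omega_B$ for $B'\subset B$ by \eqref{eq:rec}, and
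\begin{equation}\label{eq:omega}
1\le\omega_B\le\Pi^{-1}\quad\text{on }B,\qquad \Pi:=\prod_{p=1}^g\prod_{n\ge1}(1-q_p^n).
\end{equation}
From \eqref{eq:shift} we have
\begin{equation}\label{eq:cov}
\tau_{B+n}(\varphi)=e^{\Phi_n(\varphi)}\tau_B(\varphi-Qn).
\end{equation}
In particular, the box with sides $[n_p,n_p+1]$ for $p\in A$ and $[n_p,n_p]$ for $p\notin A$ has tau function $e^{\Phi_n}H_A(\varphi-Qn;C)$.

\subsection{Inclusion--exclusion over boxes}
To an interval $I=[a,b]$ with $|I|\ge1$ we attach a formal combination of intervals,
\[
\delta_I=\begin{cases}
[0,1], & I=[0,1],\\
[a,b]-[a,a], & |I|=1,\ a>0,\\
[a,b]-[b,b], & |I|=1,\ a<0,\\
[a,b]-[a+1,b]-[a,b-1]+[a+1,b-1], & |I|\ge2 .
\end{cases}
\]
Functions of intervals or boxes are extended linearly to such combinations. For a proper box $B$, expand $\delta_{I_1}\times\dots\times\delta_{I_g}=\sum_{B'}\epsilon_{B'}B'$. There are at most $4^g$ terms, with $B'\subset B$ and $\epsilon_{B'}=\pm1$. The factors of our product are
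\begin{equation}\label{eq:W}
W_B:=\prod_{B'}\tau_{B'}^{\,\epsilon_{B'}},\qquad w_B:=\log W_B .
\end{equation}

\begin{lemma}\label{lem:tel}
Let $J\supset[0,1]$ be an interval, and let $J^\circ$ be $J$ without its endpoints. For $1\le L\le|J|$,
\[
\sum_{I\subset J,\ 1\le|I|\le L}\delta_I=\sigma_L(J):=\sum_{I\subset J,\ |I|=L}I\ -\sum_{I\subset J^\circ,\ |I|=L-1}I .
\]
The coefficients of $\sigma_L(J)$ add up to $1$, and $\sigma_{|J|}(J)=J$.
\end{lemma}
\begin{proof}
For $L=1$, each point of $J^\circ$ is subtracted exactly once. For $L\ge2$, add the $\delta_I$ with $|I|=L$. The two middle terms subtract every interval of length $L-1$ in $J$ once, and those in $J^\circ$ a second time. The last term adds every interval of length $L-2$ in $J^\circ$. The total is $\sigma_L(J)-\sigma_{L-1}(J)$. The last two claims hold because the sums in $\sigma_L(J)$ have $|J|-L+1$ and $|J|-L$ terms.
\end{proof}

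\section{The product formula and the soliton sum on $\R^g$}\label{sec:product}

We treat two settings together.
\begin{itemize}
\item[(A)] $Q$ is any fixed positive definite matrix, and $\Delta:=T_0$. Constants may depend on $Q$.
\item[(B)] For a fixed $\eta>0$, the matrix $Q$ satisfies
\[
\Delta_p:=T_p-\sum_{r\ne p}|\log C_{p,r}|\ge\eta T_p\quad\text{for all }p,\qquad \Delta:=\min_p\Delta_p\ge1 .
\]
Constants depend on $g$ and $\eta$, but not on $Q$.
\end{itemize}
The letters $K$ and $\kappa$ denote positive constants that may change from line to line. In a bound for a derivative $\partial^\gamma$, $|\gamma|\ge0$, the constant $K$ may also depend on $\gamma$. Constants never depend on the box.

\subsection{Estimates for the factors}
For $d\in\Z^g$, let $k=k(d)$ be $d/2$ with each entry rounded toward zero, and put
\[
G(d):=k^TQ(d-k)=\tfrac14d^TQd-\tfrac14(d-2k)^TQ(d-2k).
\]

\begin{lemma}\label{lem:G}
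We have $G(d)\ge\kappa|d|^2-K$. If $\ell\ge2$ and $|d_p|\le\ell-2$, then
\begin{equation}\label{eq:G}
|c_p\cdot d|-(\ell-1)T_p-G(d)\le-(\ell-1)\Delta-\kappa|d|^2+K .
\end{equation}
\end{lemma}
\begin{proof}
In (A), both claims follow from $Q>0$, $T_p\ge\Delta$ and $d-2k\in\{0,\pm1\}^g$.

In (B), choose signs $s_{pr}=s_{rp}=\pm1$ with $c_{pr}=s_{pr}|c_{pr}|$, and put $k'=d-k$. Then
\[
G(d)=\sum_r\Delta_r\lfloor d_r^2/4\rfloor+\sum_{p<r}|c_{pr}|X_{pr}X'_{pr},
\]
where $X_{pr}=s_{pr}k_r-k_p$ and $X'_{pr}=s_{pr}k'_r-k'_p$. The product $X_{pr}X'_{pr}$ is symmetric in $p,r$. Both roundings $d_r\mapsto k_r$ and $d_r\mapsto k_r'$ are odd and nondecreasing, so $X_{pr}X'_{pr}\ge0$. This proves the first claim.

Now let $|d_p|\le\ell-2$. We claim that
\[
s_{pr}d_r\le\ell-1+X_{pr}X'_{pr}.
\]
This is clear if $s_{pr}d_r\le\ell-1$. Otherwise $s_{pr}d_r\ge|d_p|+2$, so $X_{pr},X'_{pr}\ge1$. Then
\[
X_{pr}X'_{pr}\ge X_{pr}+X'_{pr}-1=s_{pr}d_r-d_p-1\ge s_{pr}d_r-(\ell-1).
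\]
Multiplying the claim by $|c_{pr}|$ and summing over $r\ne p$ gives
\[
c_p\cdot d\le(\ell-1)(T_p-\Delta_p)+G(d)-\sum_r\Delta_r\lfloor d_r^2/4\rfloor .
\]
Since $G$ is even, the same bound holds for $-c_p\cdot d$, and \eqref{eq:G} follows.
\end{proof}

As with discrete Gaussians \cite{AA}, we regard the terms of $\tau_B$ as probabilities. Put
\[
\mathsf P(m)=\frac{\omega_B(m)e^{\Phi_m(\varphi)}}{\tau_B(\varphi)},\quad
\langle F\rangle_B=\sum_mF(m)\mathsf P(m),\quad
\pi_B(d)=\sum_{m-m'=d}\mathsf P(m)\mathsf P(m').
\]

\begin{lemma}\label{lem:mom}
For every box $B$, every $\varphi\in\R^g$ and every $F:B\to[0,1]$ independent of $\varphi$,
\[
|\partial^\gamma\pi_B(d)|\le Ke^{-G(d)},\qquad |\partial^\gamma\langle F\rangle_B|\le K\langle F\rangle_B^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $m,m'\in B$ and $m-m'=d$. Then $m-k$ and $m'+k$ lie in $B$, and
$\Phi_m+\Phi_{m'}=\Phi_{m-k}+\Phi_{m'+k}-G(d)$. By \eqref{eq:omega},
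\begin{equation}\label{eq:ex}
\mathsf P(m)\mathsf P(m')\le Ke^{-G(d)}\,\mathsf P(m-k)\mathsf P(m'+k).
\end{equation}
For fixed $d$, the map $(m,m')\mapsto(m-k,m'+k)$ is injective, so $\pi_B(d)\le Ke^{-G(d)}$. Let $\bar m=\langle m\rangle_B$. Jensen's inequality and Lemma \ref{lem:G} bound every central moment:
\[
\langle|m-\bar m|^j\rangle_B\le\sum_d|d|^j\pi_B(d)\le K_j\qquad(j\ge1).
\]
We have $\partial_{\varphi_p}\mathsf P(m)=(m_p-\bar m_p)\mathsf P(m)$, and the derivatives of $\bar m$ are polynomials in central moments. Hence
\begin{align*}
|\partial^\gamma\mathsf P(m)|&\le K(1+|m-\bar m|)^{|\gamma|}\,\mathsf P(m),\\
|\partial^\gamma(\mathsf P(m)\mathsf P(m'))|&\le K(1+|m+m'-2\bar m|)^{|\gamma|}\,\mathsf P(m)\mathsf P(m').
\end{align*}
The first line and the Cauchy--Schwarz inequality give the bound for $\langle F\rangle_B$. In the second line, apply \eqref{eq:ex} and note that the map preserves $m+m'$. Summing and using the moment bounds gives the bound for $\pi_B(d)$.
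\end{proof}

The next lemma says that a factor is close to $1$ if its box is long or far away.

\begin{lemma}\label{lem:w}
Let $B$ be a proper box, $\ell=\ell(B)$ and $N=N(B)$.
\begin{itemize}
\item[(i)] If $\ell\ge2$, then $|\partial^\gamma w_B|\le Ke^{-(\ell-1)\Delta}$ on $\R^g$.
\item[(ii)] Fix $R>0$. There is a constant $K_1$, depending also on $R$, such that $|\partial^\gamma w_B|\le Ke^{-\kappa\Delta N}$ whenever $N\ge K_1\ell$ and $\varphi=Q\xi$ with $|\xi|_\infty\le R$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Choose $p$ such that $I_p=[a,b]$ has length $\ell$. Expand $\delta_{I_r}$ for all $r\ne p$. Then $w_B$ is a signed sum of at most $4^{g-1}$ terms
\begin{equation}\label{eq:second}
\log\frac{\tau_{[a,b]}\,\tau^\circ}{\tau_{[a+1,b]}\,\tau_{[a,b-1]}}=:-\log(1+\rho),\qquad \tau^\circ=\tau_{[a+1,b-1]} .
\end{equation}
Here only the $p$-th side is displayed, the other sides being the same in all four boxes. By \eqref{eq:rec},
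\begin{gather*}
\tau_{[a+1,b]}=(1+q_p^{b-1}V_p)\tau^\circ,\qquad \tau_{[a,b-1]}=(1+q_p^{-a}V_p^{-1})\tau^\circ,\\
\tau_{[a,b]}=(1+q_p^{\ell-1}+q_p^{b-1}V_p+q_p^{-a}V_p^{-1})\tau^\circ .
\end{gather*}
Therefore
\[
\tau_{[a+1,b]}\tau_{[a,b-1]}-\tau_{[a,b]}\tau^\circ
=q_p^{\ell-1}\big(\tau^\circ(\varphi+c_p)\tau^\circ(\varphi-c_p)-\tau^\circ(\varphi)^2\big).
\]
Let $\pi^\circ$ belong to the box of $\tau^\circ$. Since $\pi^\circ(d)=\pi^\circ(-d)$, we obtain
\begin{equation}\label{eq:rho}
\rho=\frac{\tau^\circ}{\tau_{[a,b]}}\ q_p^{\ell-1}\sum_{|d_p|\le\ell-2}\big(\cosh(c_p\cdot d)-1\big)\,\pi^\circ(d)\ \ge0 .
\end{equation}
The ratio $\tau^\circ/\tau_{[a,b]}$ is the average of a ratio of weights $\omega$ with values in $[0,1]$, so its derivatives are bounded by Lemma \ref{lem:mom}. That lemma and \eqref{eq:G} now give $|\partial^\gamma\rho|\le Ke^{-(\ell-1)\Delta}$. Since $\rho\ge0$, the same bound holds for $\log(1+\rho)$.

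(ii) We first find $p$ with $a_p\ne0$ and
\begin{equation}\label{eq:out}
\sgn(a_p)\,\big(Q(m-\xi)\big)_p\ge\kappa\Delta N\qquad\text{for all }m\in B .
\end{equation}
Note that $|m-\xi-a|_\infty\le\ell+R$. In (A), let $\lambda$ be the least eigenvalue of $Q$. Some $p$ has $a_p(Qa)_p\ge\lambda|a|^2/g$, so the left side of \eqref{eq:out} is at least $\lambda N/g-K(\ell+R)$. In (B), take $|a_p|=N$. The left side is at least
\[
\Delta_pN-2T_p(\ell+R)\ge\Delta_p\big(N-2(\ell+R)/\eta\big).
\]
In both cases \eqref{eq:out} holds if $K_1$ is large.

Suppose $a_p>0$. Then $w_B$ is a signed sum of at most $4^g$ terms $\log(\tau_{B'}/\tau_{B''})$, where $B'\subset B$ and $B''$ is $B'$ without its layer $m_p=b_p$. By \eqref{eq:rec}, $\tau_{B'}=(1+q_p^{b_p-1}V_p)\tau_{B''}$. Also
\[
q_p^{b_p-1}V_p\,e^{\Phi_m}=e^{\Phi_m}\exp\big(-(Q(\hat m-\xi))_p\big),
\]
where $\hat m\in B$ is $m$ with its $p$-th entry replaced by $b_p-1$. Thus \eqref{eq:out} gives $1\le\tau_{B'}/\tau_{B''}\le1+e^{-\kappa\Delta N}$. With $F=1-\omega_{B''}/\omega_{B'}$, this means
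\[
\tau_{B''}/\tau_{B'}=1-\langle F\rangle_{B'},\qquad \langle F\rangle_{B'}\le\min\{\tfrac12,e^{-\kappa\Delta N}\}.
\]
Lemma \ref{lem:mom} gives the claim, with $\kappa$ halved. If $a_p<0$, remove the layer $m_p=a_p$ instead. The operator $q_p^{-a_p}V_p^{-1}$ multiplies $e^{\Phi_m}$ by $\exp\big((Q(\hat m-\xi))_p\big)$ with $\hat m_p=a_p$, and the same argument applies.
\end{proof}

\subsection{The product formula}

\begin{theorem}\label{thm:product}
For every $g\ge1$ and every real positive definite $Q$,
\begin{equation}\label{eq:product}
f(\varphi)=\Pi\prod_{B\ \mathrm{proper}}W_B(\varphi),\qquad
u(\varphi)=\sum_{B\ \mathrm{proper}}\D^2\log W_B(\varphi).
\end{equation}
The series $\sum_Bw_B$ and all its derivatives converge absolutely and locally uniformly on $\R^g$.
\end{theorem}
\begin{proof}
Fix $R$, and enlarge $K_1$ so that $\kappa K_1\ge2$. For $N\ge K_1\ell$, Lemma \ref{lem:w}(ii) then gives
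\begin{equation}\label{eq:far}
|\partial^\gamma w_B|\le Ke^{-\ell\Delta}e^{-\kappa\Delta N/2}.
\end{equation}
At most $\ell^g(2N+1)^g$ proper boxes have given $\ell$ and $N$. Hence the part of the series with $\ell=1$ converges. For $\ell\ge2$, use Lemma \ref{lem:w}(i) when $N<K_1\ell$ and \eqref{eq:far} otherwise. In either setting, this yields
\begin{equation}\label{eq:level}
\sum_{\ell(B)=\ell}\ \sup_{|Q^{-1}\varphi|_\infty\le R}|\partial^\gamma w_B|\le K\ell^{2g+1}e^{-(\ell-1)\Delta}.
\end{equation}
This proves the convergence.

Let $\Lambda_M=[-M,M+1]^g$. Lemma \ref{lem:tel}, applied in each coordinate, gives $\prod_{B\subset\Lambda_M}W_B=\tau_{\Lambda_M}$. For each $m$ we have $\omega_{\Lambda_M}(m)\to\Pi^{-1}$ as $M\to\infty$. By \eqref{eq:omega} and dominated convergence, $\tau_{\Lambda_M}\to f/\Pi$.
\end{proof}

\begin{remark}
For $g=1$ we have $c=0$, so \eqref{eq:rho} gives $W_I=1$ when $|I|\ge2$. The remaining factors are $W_{[n,n+1]}=1+q^ne^{\varphi}$ for $n\ge0$ and $W_{[-n,-n+1]}=1+q^ne^{-\varphi}$ for $n\ge1$. The two formulas in \eqref{eq:product} are then exactly \eqref{eq:Jacobi} and \eqref{eq:Toda}.
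\end{remark}

\subsection{The truncation of the product}
For $L\ge1$, keep all translates of the boxes of size at most $L$, and put
\[
S_L:=\sum_{\ell(B)\le L}w_B,\qquad u_L:=\D^2S_L,\qquad E_L:=\log(f/\Pi)-S_L .
\]
By Lemma \ref{lem:tel}, $S_L$ is the limit of $\log\tau$ evaluated on $\sigma_L(J_1)\times\dots\times\sigma_L(J_g)$ as the intervals $J_p$ exhaust $\Z$. The limit commutes with derivatives. For $L=1$ this gives
\begin{equation}\label{eq:u1}
u_1(\varphi)=\lim_{M\to\infty}\sum_{A\ne\emptyset}(-1)^{g-|A|}\sum_{n\in Z_M(A)}\D^2\log H_A(\varphi-Qn;C),
\end{equation}
where
\[
Z_M(A)=\{n\in\Z^g:\ |n_p|\le M\text{ for all }p,\ \ n_p\ne-M\text{ for }p\notin A\}.
\]
The terms with $|A|=g$ are the $g$-solitons of \cite{K26}, one for each tile. The other terms compensate for their overlapping legs.

\begin{theorem}\label{thm:error}
The functions $E_L$ and $u_L$ are periodic under $Q\Z^g$. In both settings (A) and (B),
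\begin{equation}\label{eq:error}
\sup_{\varphi\in\R^g}|\partial^\gamma E_L|\le KL^{2g+1}e^{-L\Delta},
\end{equation}
with $K$ independent of $L$. In particular, if $L$ is fixed, the $\log C_{p,r}$ stay bounded and $T_0\to\infty$, then
\[
\sup_{\R^g}|u-u_L|=\Or(e^{-LT_0}),
\]
with no restriction on the ratios $T_p/T_r$.
\end{theorem}
\begin{proof}
The combination $\sigma_L(J)$ commutes with translations of $J$, and its coefficients add up to $1$. So \eqref{eq:cov} gives
\[
S_L(\varphi)=\Phi_n(\varphi)+S_L(\varphi-Qn).
\]
By \eqref{eq:shift}, $\log f$ obeys the same relation. Since $\Phi_n$ is affine, both $E_L$ and $u_L$ are periodic. We may therefore assume $|Q^{-1}\varphi|_\infty\le1$. Theorem \ref{thm:product} gives $E_L=\sum_{\ell(B)>L}w_B$, and summing \eqref{eq:level} over $\ell>L$ proves \eqref{eq:error}. For the last claim, (B) holds with $\eta=\frac12$ and $\Delta=T_0+\Or(1)$.
\end{proof}

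\begin{remark}\label{rem:div}
The subtractions in \eqref{eq:u1} cannot be omitted. For $A=\{1,\dots,g\}$, the function $\D^2\log H_A(\psi)$ is the variance of $m_1+\dots+m_g$ on $\{0,1\}^g$. Conditioning on $m_2,\dots,m_g$ bounds it below by $\langle h(\psi_1+c_1\cdot m)\rangle$. This exceeds a positive constant on the strip $|\psi_1|\le T_1/2$. For every $(n_2,\dots,n_g)$, some $n_1$ puts $\varphi-Qn$ in that strip. So for $g\ge2$ the sum of the $g$-solitons alone is $+\infty$ at every $\varphi$.
\end{remark}

The order $e^{-LT_0}$ is attained as soon as two families interact.

\begin{proposition}\label{prop:sharp}
Fix $L$, $C$ and an index $j$, and let $T_1=\dots=T_g=T\to\infty$. Put $\varphi_j=y_j$ and $\varphi_r=T/2+y_r$ for $r\ne j$. Then
\[
e^{LT}E_L\ \longrightarrow\ -L\sum_{p\ne j}\frac{(C_{j,p}-1)^2}{C_{j,p}}\ h\Big(y_j+\sum_{r\ne j}\log C_{j,r}\Big),
\]
locally uniformly in $y\in\R^g$, together with all derivatives. Consequently, if some $C_{j,p}\neq1$, then $\sup|u-u_L|\ge\kappa e^{-LT}$ for large $T$, with $\kappa=\kappa(C,L)>0$.
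\end{proposition}
\begin{proof}
For large $T$, setting (B) holds, $T-\Delta$ is constant, and $|Q^{-1}\varphi|_\infty\le1$. By Lemma \ref{lem:w}(i) and \eqref{eq:far}, the terms $e^{LT}|w_B|$ with $\ell(B)>L$ have a summable majorant independent of $T$. Those with $\ell(B)\ge L+2$ tend to zero. It remains to find the limit for each box with $\ell(B)=L+1$.

On a fixed box $I_1'\times\dots\times I_g'$ we have $\omega\to1$. Up to a term independent of $m$,
\[
\Phi_m=-\frac T2\Big(m_j(m_j-1)+\sum_{r\ne j}(m_r-1)^2\Big)+m\cdot y+\frac12m^Tcm .
\]
So for $r\ne j$, the entry $m_r$ concentrates at the point $m_r^*$ of $I'_r$ nearest to $1$. The entry $m_j$ also concentrates at one point, unless $I_j'\supset[0,1]$. In that case its limit law lives on $\{0,1\}$ and has variance $h(y_j+\sum_{r\ne j}c_{jr}m_r^*)$.

Apply \eqref{eq:second} and \eqref{eq:rho} to a side $I_p=[a,b]$ of length $L+1$. If $p=j$, then $e^{LT}\rho\to0$, because $c_{jj}=0$. If $p\ne j$, the ratio $\tau^\circ/\tau_{[a,b]}$ tends to $1$ when $a<1<b$, and to $0$ otherwise. Hence
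\[
e^{LT}\rho\to\mathbf 1_{a<1<b}\ \mathbf 1_{I_j'\supset[0,1]}\ 2(\cosh c_{jp}-1)\ h\Big(y_j+\sum_{r\ne j}c_{jr}m_r^*\Big).
\]
We must still apply $\delta_{I_r}$ in the directions $r\ne p$. Inspection of its definition shows that, for $I\ne[0,1]$, the combination $\delta_I$ annihilates both $I'\mapsto\mathbf 1_{I'\supset[0,1]}$ and every function of the point of $I'$ nearest to $1$. So only boxes with $I_r=[0,1]$ for all $r\ne p$ contribute, and for these all $m_r^*=1$. There are $L$ intervals of length $L+1$ with $a<1<b$. This gives the stated limit pointwise.

By \eqref{eq:error}, all derivatives of $e^{LT}E_L$ are bounded, so the convergence is locally uniform with all derivatives. The lower bound follows because $h''\not\equiv0$.
\end{proof}

\section{Soliton sums for the KP equation: Application}\label{sec:KP}

We consider the KP equation
\[
\partial_x(-4\partial_tu+6u\partial_xu+\partial_x^3u)+3\partial_y^2u=0 .
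\]
Fix $g$ non-crossing pairs $\alpha_p<\beta_p$, with all $2g$ real numbers distinct. Put
\begin{equation}\label{eq:sol}
\tilde U^k_p=\beta_p^k-\alpha_p^k\quad(k=1,2,3),\qquad
\tilde C_{p,r}=\frac{(\alpha_p-\alpha_r)(\beta_p-\beta_r)}{(\alpha_p-\beta_r)(\beta_p-\alpha_r)}>0 .
\end{equation}
We use two known facts. First, for every $A$ and every $\psi^0\in\R^g$, the function
\[
2\partial_x^2\log H_A(\tilde U^1x+\tilde U^2y+\tilde U^3t+\psi^0;\tilde C)
\]
is a real regular $|A|$-soliton solution \cite{K17}. Second, the Schottky group with fixed points $\alpha_p,\beta_p$ and small multipliers $\mu_p>0$ gives the quasi-periodic solutions \cite{BB,BBEIM}
\begin{equation}\label{eq:QP}
u(x,y,t)=2\partial_x^2\log f(\varphi;Q)+u_0,\qquad \varphi=U^1x+U^2y+U^3t+D,
\end{equation}
where $D\in\R^g$ is arbitrary and $u_0$ is a constant. With $\mu=\max\mu_p$, their parameters satisfy \cite[Sections 2 and 4]{K26}
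\begin{equation}\label{eq:est}
e^{-T_p}=\mu_p(1+\Or(\mu)),\quad C=\tilde C+\Or(\mu),\quad U^k=\tilde U^k+\Or(\mu),\quad u_0=\Or(\mu).
\end{equation}

Theorem \ref{thm:error} applies to \eqref{eq:QP}, but its terms have the data $(U,C)$ and need not solve the KP equation. Simply replacing $(U,C)$ by $(\tilde U,\tilde C)$ introduces phase errors that can grow linearly in $(x,y,t)$. We avoid this by adjusting the $3g$ numbers $(\alpha_p,\beta_p,T_p)$ so that the $3g$ frequencies $Q^{-1}U^k$ are kept exactly. The resulting equations resemble the dispersion relations of a soliton gas \cite{El}.

\begin{theorem}\label{thm:KP}
For all sufficiently small $\mu$, there are real numbers
\[
\hat\alpha_p=\alpha_p+\Or(\mu),\qquad\hat\beta_p=\beta_p+\Or(\mu),\qquad \hat T_p=T_p(1+\Or(\mu))
\]
with the following property. Define $\hat U^k$ and $\hat C$ from $(\hat\alpha,\hat\beta)$ as in \eqref{eq:sol}, and $\hat Q$ from $(\hat T,\hat C)$. Put $\hat\varphi=\hat U^1x+\hat U^2y+\hat U^3t+\hat QQ^{-1}D$ and
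\begin{equation}\label{eq:usol}
u_{\rm sol}=\lim_{M\to\infty}\sum_{A\ne\emptyset}(-1)^{g-|A|}\sum_{n\in Z_M(A)}2\partial_x^2\log H_A(\hat\varphi-\hat Qn;\hat C).
\end{equation}
Then each term $2\partial_x^2\log H_A$ is an exact regular KP soliton solution, and the solution \eqref{eq:QP} satisfies
\[
\sup_{(x,y,t)\in\R^3}\big|\partial^\gamma_{x,y,t}(u-u_{\rm sol})\big|\le Ke^{-T_0}.
\]
The constant $K$ depends only on $\gamma$ and the pairs $(\alpha_p,\beta_p)$.
\end{theorem}
\begin{proof}
By \eqref{eq:est}, $\mu$ and $e^{-T_0}$ have the same order.

\emph{Step 1: matching the frequencies.} Put $\nu^k=Q^{-1}U^k=\Or(1/T_0)$ and $\hat T_p=(1+\varepsilon_p)T_p$. Since $T_p\nu_p^k=U_p^k+(c\nu^k)_p$, the condition $\hat U^k=\hat Q\nu^k$ reads
\begin{equation}\label{eq:match}
\hat\beta_p^k-\hat\alpha_p^k-(1+\varepsilon_p)\big(U_p^k+(c\nu^k)_p\big)+(\hat c\nu^k)_p=0,\qquad k=1,2,3 .
\end{equation}
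Regard $(\hat\alpha,\hat\beta,\varepsilon)$ as unknowns and $(U,c,\nu)$ as independent parameters. If $(U,C)=(\tilde U,\tilde C)$, then $(\alpha,\beta,0)$ is a solution for every $\nu$. At this solution and $\nu=0$, the Jacobian is block diagonal. Its $p$-th block has determinant
\[
\det\begin{pmatrix}-1&1&\alpha_p-\beta_p\\-2\alpha_p&2\beta_p&\alpha_p^2-\beta_p^2\\-3\alpha_p^2&3\beta_p^2&\alpha_p^3-\beta_p^3\end{pmatrix}=-(\beta_p-\alpha_p)^4\ne0 .
\]
The implicit function theorem and \eqref{eq:est} give a solution within $\Or(\mu)$ of $(\alpha,\beta,0)$. The new pairs are still non-crossing, so the terms of \eqref{eq:usol} are regular solitons. Moreover,
\begin{equation}\label{eq:xi}
\hat Q^{-1}\hat\varphi=Q^{-1}\varphi=:\xi\qquad\text{for all }(x,y,t).
\end{equation}

\emph{Step 2: changing the period matrix at fixed $\xi$.} Let $Q_s=(1-s)Q+s\hat Q$ for $0\le s\le1$. The derivatives of order at least two of $\log f(\,\cdot\,;Q_s)$ at $Q_s\xi$ are the cumulants of the law
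\[
\mathsf P_s(m)\propto\exp\Phi_m(Q_s\xi;Q_s),\qquad m\in\Z^g .
\]
We show that they are bounded and change by $\Or(\mu)$ as $s$ varies, uniformly in $\xi$. They are $\Z^g$-periodic in $\xi$, so assume $|\xi|_\infty\le\frac12$. For $n\in\Z$, put
\[
e_p(n)=\tfrac12n(n-1)-n\xi_p+\max(\xi_p,0).
\]
Then $e_p(n)\ge\frac12\operatorname{dist}(n,\{0,1\})^2$, and $e_p$ vanishes at $0$ or at $1$. With $c(s)=(1-s)c+s\hat c$, we have $\mathsf P_s\propto e^{\Psi_s}$, where
\[
\Psi_s(m)=-\sum_p(1+s\varepsilon_p)T_pe_p(m_p)+\tfrac12m^Tc(s)m-m^Tc(s)\xi .
\]
Let $\mathcal E(m)=\sum_pT_pe_p(m_p)$. It vanishes at some point of $\{0,1\}^g$, so $\sum_me^{\Psi_s(m)}\ge\kappa$. For small $\mu$, that is, for large $T_0$, it follows that
\[
\mathsf P_s(m)\le Ke^{-\frac12\mathcal E(m)-|m|^2},\qquad |\partial_s\Psi_s(m)|\le K\mu\,\big(1+|m|^2+\mathcal E(m)\big).
\]
Thus every moment of $\mathsf P_s$ is bounded. Its $s$-derivative is a covariance with $\partial_s\Psi_s$, and is therefore $\Or(\mu)$. Cumulants are polynomials in moments, so the claim follows.

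\emph{Step 3: conclusion.} Let $\hat u=2\partial_x^2\log f(\hat\varphi;\hat Q)$. We have $\hat U^k-U^k=\Or(\mu)$ and $u_0=\Or(\mu)$. By \eqref{eq:xi}, Step 2 and the chain rule, $\partial^\gamma(u-\hat u)=\Or(\mu)$ uniformly on $\R^3$.

The matrix $\hat Q$ satisfies (B) with $\eta=\frac12$. Its value of $\Delta$ is at least $T_0-K$, because $T_0\mu$ is bounded. Since $u_{\rm sol}=2\partial_x^2S_1(\hat\varphi;\hat Q)$, Theorem \ref{thm:error} with $L=1$ gives $\partial^\gamma(\hat u-u_{\rm sol})=\Or(e^{-T_0})$ uniformly on $\R^3$.
\end{proof}

\subsection{Example 1: $g=2$ KP solution}
Let $\psi^n=\hat\varphi-\hat Qn$, and write
\begin{align*}
u^n_{12}&=2\partial_x^2\log\big(1+e^{\psi^n_1}+e^{\psi^n_2}+\hat C_{1,2}e^{\psi^n_1+\psi^n_2}\big),\\
u^n_p&=\tfrac12(\hat\beta_p-\hat\alpha_p)^2\sech^2\tfrac12\psi^n_p\qquad(p=1,2).
\end{align*}
Theorem \ref{thm:KP} states that, uniformly on $\R^3$,
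\[
u=\lim_{M\to\infty}\Big(\sum_nu_{12}^n-\sum_{n:\,n_2\ne-M}u_1^n-\sum_{n:\,n_1\ne-M}u_2^n\Big)+\Or(e^{-T_0}),
\]
where $n$ runs over $[-M,M]^2$. Geometrically, two adjacent interactions send half-infinite legs toward each other along the same line. Subtracting the full line soliton leaves the finite crest that joins them.

\subsection{Example 2: KdV solutions of any genus}
In the KdV reduction, $\alpha_p=-\beta_p$ and $U^2=0$. Then $\nu^2=0$, and \eqref{eq:match} with $k=2$ gives $\hat\beta_p^2=\hat\alpha_p^2$. Since $\hat\alpha_p<\hat\beta_p$, we get $\hat\alpha_p=-\hat\beta_p$. Every term of \eqref{eq:usol} is therefore an exact KdV multi-soliton, and the estimate holds for all $(x,t)\in\R^2$.

\section{Discussion}\label{sec:disc}

Toda's formula has an exact counterpart in every genus. Two features are new for $g\ge2$: solitons of lower order enter with alternating signs, and boxes of size $\ell\ge2$ contribute. By \eqref{eq:rho}, the latter measure the coupling between parallel solitons that is transmitted by the other families.

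The results have the following limits. The product is proved to converge for real $\varphi$ only. The functions $\tau_B$ with $\ell(B)\ge2$ have Hirota's form on $\R^g$, but we do not claim that they solve the KP equation. Theorem \ref{thm:KP} keeps the soliton data fixed, so its constants are not uniform as the data approach resonance.

The bound \eqref{eq:error} does allow phase shifts comparable to the periods, but it is uniform in $Q$ only under the diagonal dominance (B). For $g=2$ this is the condition $|\log C_{1,2}|<T_0$ of \cite{K26}, with a fixed relative margin. For $g\ge3$ it is more restrictive. For general tropical degenerations, it is natural to ask for a version of \eqref{eq:u1} with cubes replaced by the Delaunay polytopes of \cite{AFMS}. We leave this question open.

\begin{thebibliography}{99}
\bibitem{AA} D. Agostini and C. Am\'endola, Discrete Gaussian distributions via theta functions, arXiv:1801.02373.
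\bibitem{AFMS} D. Agostini, C. Fevola, Y. Mandelshtam and B. Sturmfels, KP solitons from tropical limits, arXiv:2101.10392.
\bibitem{BBEIM} E. D. Belokolos, A. I. Bobenko, V. Z. Enol'skii, A. R. Its and V. B. Matveev, \emph{Algebro-Geometric Approach to Nonlinear Integrable Equations}, Springer, 1994.
\bibitem{BB} A. I. Bobenko and L. A. Bordag, Periodic multiphase solutions of the Kadomtsev--Petviashvili equation, J. Phys. A 22 (1989).
\bibitem{Bo} J. P. Boyd, The double cnoidal wave of the Korteweg--de Vries equation: an overview, J. Math. Phys. 25 (1984).
\bibitem{dNE} T. de Neef and I. G. Enting, Series expansions from the finite lattice method, J. Phys. A 10 (1977).
\bibitem{El} G. A. El, The thermodynamic limit of the Whitham equations, Phys. Lett. A 311 (2003).
\bibitem{HB} S. E. Haupt and J. P. Boyd, Double cnoidal waves of the Korteweg--de Vries equation: a boundary value approach, Physica D 50 (1991).
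\bibitem{I} T. Ichikawa, Calculation of solitons derived from quivers, arXiv:2606.12829.
\bibitem{K17} Y. Kodama, \emph{KP Solitons and the Grassmannians}, Springer, 2017.
\bibitem{K26} Y. Kodama, The Riemann theta function near soliton limit, arXiv:2610.05716.
\bibitem{Mu} D. Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, 1984.
\bibitem{N} P. V. Nabelek, Algebro-geometric finite gap solutions to the Korteweg--de Vries equation as primitive solutions, arXiv:1907.09667.
\bibitem{RS} R. Russo and S. Sciuto, Twisted determinants on higher genus Riemann surfaces, arXiv:hep-th/0306129.
\bibitem{TT} A. Tamura and K. Tsurumi, Directed discrete midpoint convexity, arXiv:2001.11676.
\bibitem{T} M. Toda, Studies of a non-linear lattice, Phys. Rep. 18 (1975).
\bibitem{TZ} M. P. Tuite and A. Zuevsky, Genus two partition and correlation functions for fermionic vertex operator superalgebras I, arXiv:1007.5203.
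\bibitem{W} G. B. Whitham, Comments on periodic waves and solitons, IMA J. Appl. Math. 32 (1984).
\end{thebibliography}

\end{document}
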